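\documentclass[aps,prx,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ov}[2]{\langle #1|#2\rangle}
\newcommand{\MC}[3]{[#1]^{#2}_{#3}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Multi-Controlled Quantum Gates with Two T Gates per Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present Clifford+T circuits for gates with $n$ controls whose T count is, to leading order, a quarter of the best known count for unitary circuits with the same ancillae. The circuits are fixed and contain no measurements. They are accurate to any error $\eps=2^{-o(n)}$; for a generic target operator, some error is unavoidable in this gate set. A multi-controlled $SU(2)$ gate without ancilla, or a multi-controlled $X$ gate with one dirty ancilla, takes $4n+o(n)$ T gates in place of $16n$. With one clean ancilla, any multi-controlled $U(2)$ gate takes $2n+o(n)$ T gates in place of $8n$. The last count is optimal: we prove that $2n-2$ T gates are necessary, whatever ancillae are available. In all-to-all connectivity the CNOT counts remain $12n+o(n)$ and $6n+o(n)$, and the Hadamard count falls from linear to $o(n)$. We also remove the ancilla from the $U(2)$ gate, and extend the T counts to linear-nearest-neighbor connectivity with any placement of the qubits.
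\end{abstract}

\maketitle

\section{Introduction}

Multi-controlled (MC) gates appear whenever an algorithm singles out one basis state of a register, as in Grover search \cite{grover}, state preparation and reversible arithmetic. A fault-tolerant computer runs them as Clifford+T circuits. The T gates usually dominate the cost, but the CNOT gates, the Hadamard (H) gates and the ancillae also matter. A clean ancilla starts and ends in $\ket0$. A dirty ancilla starts in an unknown state and must be returned to it.

Circuits of linear size go back to Barenco et al.\ \cite{barenco}. Maslov \cite{maslov} reached $8n$ T gates for $n$ controls, using about $n/2$ ancillae. Zindorf and Bose \cite{zb} obtained $12n$ CNOT, $16n$ T and $8n$ H gates in all-to-all (ATA) connectivity for three gate types: the MC $SU(2)$ gate (MCSU2) without ancilla, the MC Pauli $X$ gate (MCX) with one dirty ancilla, and the MC $U(2)$ gate (MCU2) with one clean ancilla. They also gave circuits of linear size in linear-nearest-neighbor (LNN) connectivity, and later lowered the CNOT count of MCSU2 and MCX on a line of $k$ qubits to $4k+8n$ \cite{zb2}. Khattar and Gidney \cite{kg} showed that a single clean ancilla is enough for $8n$ T gates. The best published T counts for unitary circuits are thus $16n$ with at most one dirty ancilla and $8n$ with any number of ancillae; see the comparison in \cite{mazumder}. Measurements bring the count to $4n$ when about $n$ clean ancillae are available \cite{jones}.

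For a generic target operator, these circuits become approximate once their few arbitrary rotations are compiled. They spend the whole error budget on those rotations. Other constructions use the budget to remove the ancilla from MCU2 \cite{barenco,silva,silva2}. Gosset, Kothari and Zhang \cite{gkz} showed that $O(\log(1/\eps))$ T gates suffice if a new circuit is sampled for every use of the gate, and Mazumder \cite{mazumder} removed the ancillae from their MCX construction. In that model only the averaged channel is accurate, and each sampled circuit is far from the gate. For one fixed unitary circuit, Ref.~\cite{gkz} proves that MCX needs $n-1$ T gates even at constant error. The T count of fixed circuits was therefore known only to lie between $n$ and $8n$.

In this paper, we determine it to leading order. With one clean ancilla, $2n+o(n)$ T gates suffice for every error $\eps=2^{-o(n)}$, and no number of ancillae allows fewer than $2n-2$. Without a clean ancilla we obtain $4n+o(n)$. In ATA connectivity, the leading CNOT counts equal those of \cite{zb,kg} and only $o(n)$ H gates are used.

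Our main tool is a quantum fingerprint \cite{bcww}: a state of $o(n)$ qubits that equals a reference state when the gate should act, and is almost orthogonal to it otherwise. H{\o}yer and \v{S}palek \cite{hs} approximated the OR function by testing ancillae in a similar way. The new ingredient is a fingerprint that costs one T gate and three CNOT gates per control. It rests on a family of parities whose T gates multiply to the identity. Such families are familiar from triorthogonal and triply even codes \cite{bh,bm}. We store the fingerprint on some of the controls, using the conditionally clean ancillae of \cite{claudon,nie,kg}.

The gain is asymptotic, since our lower-order terms have large constants. We do not lower the T count of exact circuits, which exist for MCX. Where fresh randomness can be supplied at every use of the gate, the circuits of \cite{gkz,mazumder} remain cheaper.

\subsection{Notations}

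We follow the notation of \cite{zb} with one change: $\MC{O}{C}{\tau}$ applies the operator $O$ to the qubit set $\tau$ when every qubit of $C$ is in the state $\ket0$. Conjugating the controls by $X$ recovers the usual gate. We write $O^{(e)}$ for $O$ controlled on a qubit $e$ being in the state $\ket1$. The T count includes $T^\dagger$ gates, and Pauli and $S$ gates are not counted. We set $\omega=e^{i\pi/4}$, so that $T=\mathrm{diag}(1,\omega)$. The Hamming weight of a string $a$ is $|a|$.

Let $\iota$ be the map that appends the clean ancillae, if there are any. A circuit $\mathcal W$ implements a gate $G$ with error $\eps$ if
\[
\|\mathcal W\iota-e^{i\varphi}\iota G\|\le\eps
\]
in operator norm for some phase $\varphi$. Here $G$ acts as the identity on dirty ancillae. In all upper bounds we take $0<\eps\le1/2$ and set
\[
L=\log_2(1/\eps),\qquad D=\lceil 2L\rceil+8,\qquad \Delta=n^{7/8}L^{1/8}.
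\]
We assume $n\ge c_0L$ for a sufficiently large absolute constant $c_0$. Then $2^{-D/2}\le\eps/16$, $D\le 11L$ and $L\le\Delta$. Moreover, $\Delta=o(n)$ whenever $L=o(n)$. All constants in $O(\cdot)$ are absolute.

We use two known results. The first follows from Theorems 2 and 5 of \cite{zb} for $s\ge5$. Smaller gates have constant size \cite{barenco} and can be routed with $O(k)$ SWAP gates.

\begin{lemma}\label{lem:mcx}
An MCX gate with $s$ controls has an exact Clifford+T circuit with one dirty ancilla and $O(s)$ gates. On a line of $k\ge s+2$ qubits, with any placement, it has one with $O(s)$ T and H gates and $O(k)$ CNOT gates.
\end{lemma}

The second is due to Selinger \cite{selinger}.

\begin{lemma}\label{lem:rot}
Any single-qubit unitary can be implemented with error $\delta\le1/2$ by $O(\log(1/\delta))$ single-qubit Clifford+T gates.
\end{lemma}

\section{All-to-all (ATA) connectivity}

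All three gate types are built from the same fingerprint. We develop it for MCSU2, which uses it four times, and obtain MCX as a special case. We then show that MCU2 with a clean ancilla needs it only twice.

\subsection{Multi-controlled SU(2)}

Section~\ref{sec:macro} reduces the gate to a fingerprint and a few small MCX gates. Section~\ref{sec:dec} constructs the fingerprint from Clifford+T gates.

\subsubsection{MCSU2 macro structure}\label{sec:macro}

We split the control set $C$ into a small set $A$ and a large set $B$, and let $\Pi$ project onto the all-zero state of $A$. Suppose that a circuit $J$ applies a gate controlled by $B$, using $A$ as clean workspace. The following lemma shows that the action of $J$ on other states of $A$ is irrelevant. It is an approximate form of the toggle detection in \cite{kg}.

\begin{lemma}\label{lem:comm}
Let $V,R$ be unitaries on a set $\tau$ disjoint from $C$, and let $P=\MC{R}{A}{\tau}$. If $J$ is unitary and $\|(J-\MC{V}{B}{\tau})\Pi\|\le\delta$, then
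\[
\big\|J^\dagger P^\dagger JP-\MC{V^\dagger R^\dagger VR}{C}{\tau}\big\|\le4\delta .
\]
\end{lemma}
\begin{proof}
Let $G=\MC{V}{B}{\tau}$ and $K=G^\dagger J$, so that $\|(K-I)\Pi\|\le\delta$. Since $G$ commutes with $\Pi$ and $K$ is unitary,
\[
\|\Pi J-\Pi G\|=\|\Pi(K-I)\|=\|(K^\dagger-I)\Pi\|=\|(I-K)\Pi\|\le\delta .
\]
We have $P^\dagger=I+\Pi(R^\dagger-I)\Pi$, and therefore
\[
J^\dagger P^\dagger J-G^\dagger P^\dagger G=(\Pi J)^\dagger(R^\dagger-I)(\Pi J)-(\Pi G)^\dagger(R^\dagger-I)(\Pi G).
\]
As $\|R^\dagger-I\|\le2$, this has norm at most $4\delta$. Finally, $G^\dagger P^\dagger GP$ is the identity when $A$ or $B$ holds a nonzero string, and is $V^\dagger R^\dagger VR$ when both hold zero.
\end{proof}

A \emph{fingerprint} of $B$ with overlap $\gamma$ is a circuit $F$ on $B$ and a register $A'$ such that
\[
F\ket{x}_B\ket{0}_{A'}=\ket{x}_B\ket{f_x}_{A'},\qquad \ket{f_0}=\ket0,\qquad |\ov{0}{f_x}|\le\gamma\ \text{ for all }x\ne0 .
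\]
Let $A$ contain $A'$ and one further qubit $e$, and define
\begin{equation}\label{eq:J}
E=\MC{X}{A'}{e}\,F,\qquad J=E^\dagger\,V^{(e)}E .
\end{equation}

\begin{lemma}\label{lem:J}
The circuit $J$ in Eq.~\eqref{eq:J} satisfies $\|(J-\MC{V}{B}{\tau})\Pi\|\le2\gamma$.
\end{lemma}
\begin{proof}
Consider an input $\sum_x\ket{x}_B\ket0_A\ket{\psi_x}_\tau$. On the term $x=0$, the circuit $E$ sets $e$ to $1$, so $J$ applies $V$ exactly. For $x\ne0$, the part of $E\ket{x}\ket0$ with $e=1$ has norm $|\ov0{f_x}|\le\gamma$. Hence the vector $(V^{(e)}-I)E\ket{x}\ket0\ket{\psi_x}$ has norm at most $2\gamma\|\psi_x\|$. These vectors are mutually orthogonal, because $B$ still holds $x$. The total error is $E^\dagger$ applied to their sum.
\end{proof}

The circuit $J^\dagger P^\dagger JP$ contains four copies of $F$ or $F^\dagger$, and no other gate in it is controlled by $B$. It remains to make $F$ cheap.

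\subsubsection{MCSU2 decomposition}\label{sec:dec}

A T gate on a wire that holds $z\oplus y$, for bits $z$ and $y$, applies the phase
\begin{equation}\label{eq:split}
\omega^{z\oplus y}=\omega^{z}\,\omega^{y}\,\omega^{-2yz}.
\end{equation}
We take $y$ from the controls and $z$ from the register. The last factor then records $y$ in the register. The factor $\omega^z$ is unwanted, and removing it would normally cost a second T gate. We instead choose the bits $z$ so that all of these factors cancel one another.

Let $r$ be a multiple of $4$. A \emph{block} consists of $r^2$ controls, holding a matrix $x\in\{0,1\}^{r\times r}$. Its register consists of four sets $a,b,u,w$ of $r$ qubits each, all initially zero. With the convention $a_0=a_r$, the block circuit is as follows.
\begin{enumerate}
\item Prepare each of $a$ and $b$ in the uniform superposition of even-weight strings. For each set, apply H to the first $r-1$ qubits and add them to the last qubit with CNOT gates.
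\item For every $i$, add $a_i\oplus a_{i-1}$ to $u_i$. For every $j$, add $b_j\oplus a_r$ to $w_j$.
\item For $i=1,\dots,r$, and within each $i$ for $j=1,\dots,r$: add $x_{ij}$ to $u_i$, add $u_i$ to $w_j$, and apply T to $w_j$.
\item Repeat step 2.
\item Invert step 1.
\end{enumerate}
This uses $r^2$ T gates, at most $2r^2+12r$ CNOT gates and at most $4r$ H gates. We call $x$ \emph{even} if each of its rows and columns has even weight, and define the matrix of partial sums
\[
y_{ij}=\bigoplus_{i'\le i,\ j'\le j}x_{i'j'} .
\]
The map $x\mapsto y$ is linear and invertible over $\mathbb F_2$.

\begin{lemma}\label{lem:block}
The block circuit maps $\ket x\ket0$ to $\ket x\ket{f_x}$, with $\ket{f_0}=\ket0$. If $x$ is not even, then $\ov0{f_x}=0$. If $x$ is even, then $|\ov0{f_x}|\le2^{-\rho/2}$, where $\rho$ is the rank of $y$ over $\mathbb F_2$.
\end{lemma}
\begin{proof}
Fix basis values of $a$ and $b$ after step 1. At the T gate with index $(i,j)$, we have
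\[
u_i=a_i\oplus a_{i-1}\oplus\bigoplus_{j'\le j}x_{ij'},\qquad
w_j=b_j\oplus a_r\oplus\bigoplus_{i'\le i}(a_{i'}\oplus a_{i'-1})\oplus y_{ij}=a_i\oplus b_j\oplus y_{ij}.
\]
After step 4, $u_i$ holds the parity of row $i$, and $w_j$ holds $y_{rj}$, the parity of the first $j$ columns. All of these bits vanish exactly when $x$ is even. This proves the claim for $x$ that are not even.

We now apply Eq.~\eqref{eq:split} with $z_{ij}=a_i\oplus b_j=a_i+b_j-2a_ib_j$. Since $4$ divides $r$ and the weights $|a|,|b|$ are even,
\begin{equation}\label{eq:cancel}
\sum_{i,j}z_{ij}=r|a|+r|b|-2|a||b|\equiv0\pmod 8 .
\end{equation}
The unwanted factors therefore cancel. The phase applied in step 3 is $\omega^{|y|}\alpha(a)\beta(b)(-1)^{a^{\mathsf T}yb}$, where
\[
\alpha(a)=\omega^{-2\sum_{ij}y_{ij}a_i},\qquad\beta(b)=\omega^{-2\sum_{ij}y_{ij}b_j}.
\]
For even $x$ this gives
\[
\ov0{f_x}=\omega^{|y|}\,\mathbb E_{a,b}\big[\alpha(a)\beta(b)(-1)^{a^{\mathsf T}yb}\big],
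\]
with the average taken over even-weight strings. For $x=0$ the value is $1$, so $\ket{f_0}=\ket0$.

For even $x$, the last row and the last column of $y$ vanish. Thus $a^{\mathsf T}yb$ involves only the first $r-1$ bits of $a$ and of $b$, and these are uniform and independent. As in Lindsey's lemma, the Cauchy--Schwarz inequality gives
\[
|\ov0{f_x}|^2\le\mathbb E_a\Big|\mathbb E_b\,\beta(b)(-1)^{a^{\mathsf T}yb}\Big|^2
=\mathbb E_{b,b'}\,\beta(b)\overline{\beta(b')}\;\mathbb E_a(-1)^{a^{\mathsf T}y(b\oplus b')}
\le\Pr\big[y(b\oplus b')=0\big]=2^{-\rho}.\qedhere
\]
\end{proof}

Every nonzero block therefore has overlap at most $1/\sqrt2$, and the overlaps of different blocks multiply. Inputs with few nonzero blocks must be detected in another way, and we use parity checks for them. A nonzero even block has weight at least $4$. Because of this, one check per control is enough.

\begin{lemma}\label{lem:checks}
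Consider $p$ blocks of $g\ge4$ positions each, and let $m\ge4g^2\sqrt{pD}$. The positions can be partitioned into $m$ classes with the following property. If a nonzero string has fewer than $D$ nonzero blocks, each of weight at least $4$, then it has odd weight on some class.
\end{lemma}

Appendix~\ref{apx:checks} shows that a random partition has this property with probability above $1/2$. The partition is chosen once and then works for all inputs and all uses of the gate. We can now assemble the fingerprint.

\begin{lemma}\label{lem:finger}
A set of $n$ controls can be split into $A$ and $B$, with $|A|=O(\Delta)$, such that $B$ has a fingerprint with overlap at most $\eps/16$. Its register and one further qubit $e$ lie in $A$. It has CNOT cost $3|B|+O(\Delta)$, T cost $|B|$ and H cost $O(\Delta)$.
\end{lemma}
\begin{proof}
Let $B$ consist of $p$ blocks, and run the block circuit on each with its own register. Take the partition from Lemma~\ref{lem:checks} with $g=r^2$ and $m=\lceil4r^4\sqrt{pD}\rceil$. Write the parity of each class into a further register qubit, which takes one CNOT gate per control. In total, the register has $s(p)=4rp+m$ qubits.

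The input $x=0$ returns the register to $\ket0$. Let $x\ne0$. If some block is not even, or some class has odd parity, the overlap is zero. Otherwise, Lemma~\ref{lem:checks} shows that at least $D$ blocks are nonzero. Each of them has $\rho\ge1$, so by Lemma~\ref{lem:block} the overlap is at most $2^{-D/2}\le\eps/16$.

Set $r=4\lceil(n/L)^{1/8}\rceil$. For all $p\le2n/r^2$,
\[
s(p)=O\big(n/r+r^3\sqrt{nL}\big)=O(\Delta).
\]
Choose the largest $p$ with $pr^2+s(p)+1\le n$. We have $p\ge1$, since $r^2+s(1)=O(\sqrt n)$ and $n\ge c_0$. By maximality, $|A|=n-pr^2\le r^2+s(p+1)=O(\Delta)$. The circuit has $pr^2$ T gates, at most $3pr^2+12rp$ CNOT gates and at most $4rp$ H gates, and $rp\le n/r=O(\Delta)$.
\end{proof}

\begin{theorem}\label{thm:su2}
Any multi-controlled $SU(2)$ gate with $n$ controls can be implemented with error $\eps$ and without ancilla, using\\
CNOT cost $12n+O(\Delta)$,\\
T cost $4n+O(\Delta)$,\\
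H cost $O(\Delta)$.
\end{theorem}
\begin{proof}
Write the target operator as $Q^\dagger R_z(\lambda)Q$, where $R_z(\lambda)=e^{-i\lambda Z/2}$. Take $\tau=\{t\}$, $R=X$ and $V=R_z(-\lambda/2)$, so that $V^\dagger R^\dagger VR=R_z(\lambda)$. By Lemmas~\ref{lem:comm}, \ref{lem:J} and \ref{lem:finger}, the circuit
\[
Q^\dagger\,J^\dagger P^\dagger JP\,Q
\]
has error at most $8\gamma\le\eps/2$.

The four copies of $F$ or $F^\dagger$ give the leading terms. There are also six MCX gates with at most $|A|$ controls each. They borrow a qubit of $B$ as their dirty ancilla and take $O(\Delta)$ gates by Lemma~\ref{lem:mcx}. Each of the two controlled rotations consists of two CNOT gates and two rotations. Together with $Q$ and $Q^\dagger$, this leaves six single-qubit gates. We compile each with error $\eps/12$ by Lemma~\ref{lem:rot}, which adds $O(L)$ gates.
\end{proof}

\subsection{Multi-controlled X}

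As in \cite{zb}, we treat the target as an extra control and apply $-I\in SU(2)$ to a dirty ancilla $d$:
\[
\MC{X}{C}{t}=H_tX_t\,\MC{-I}{C\cup\{t\}}{d}\,X_tH_t .
\]
Theorem~\ref{thm:su2} with $n+1$ controls gives the following.

\begin{theorem}\label{thm:x}
The multi-controlled $X$ gate with $n$ controls can be implemented with error $\eps$ and one dirty ancilla, at the costs of Theorem~\ref{thm:su2}.
\end{theorem}

\subsection{Multi-controlled U(2)}

A clean ancilla can record whether $A$ is zero before $A$ is used as workspace. The commutator of Lemma~\ref{lem:comm} is then unnecessary, and the cost is halved.

\begin{theorem}\label{thm:u2}
Any multi-controlled $U(2)$ gate with $n$ controls can be implemented with error $\eps$ and one clean ancilla, using\\
CNOT cost $6n+O(\Delta)$,\\
T cost $2n+O(\Delta)$,\\
H cost $O(\Delta)$.
\end{theorem}
\begin{proof}
Let $q$ be the ancilla, and let $U^{(q,e)}$ apply the target operator $U$ when $q=e=1$. With $E$ as in Eq.~\eqref{eq:J}, we use the circuit
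\[
\MC{X}{A}{q}\;E^\dagger\,U^{(q,e)}E\;\MC{X}{A}{q}.
\]
If $A$ holds a nonzero string, then $q$ remains $0$ and $E^\dagger$ cancels $E$, so the circuit is exactly the identity. If $A$ holds zero, then $q$ becomes $1$ and the three middle factors act as $J$ with $V=U$. By Lemma~\ref{lem:J}, they are within $2\gamma\le\eps/8$ of $\MC{U}{B}{t}$ on these inputs. That gate leaves $A$ at zero, after which the last factor resets $q$.

The circuit contains two copies of $F$ or $F^\dagger$ and four MCX gates with $O(\Delta)$ controls. The gate $U^{(q,e)}$ consists of a constant number of CNOT and single-qubit gates \cite{barenco}. We compile the latter with total error $\eps/2$, using $O(L)$ gates.
\end{proof}

Theorem~\ref{thm:u2} includes MCX and MCSU2. The ancilla can also be dropped from MCU2, at the same leading cost as for MCSU2. The proof is in Appendix~\ref{apx:u2}.

\begin{theorem}\label{thm:u2free}
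Any multi-controlled $U(2)$ gate with $n$ controls can be implemented with error $\eps$ and without ancilla, at the costs of Theorem~\ref{thm:su2} plus $O(L^2)$ gates.
\end{theorem}

Table~\ref{tab:ata} compares the leading terms with earlier work.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|c|c|c|}
\hline
Type & Ancilla & Source & CNOT & T & H\\
\hline
MCSU2 & None & \cite{zb} & $12n$ & $16n$ & $8n$\\
 & & Theorem~\ref{thm:su2} & $12n$ & $4n$ & $o(n)$\\
\hline
MCX & One dirty & \cite{zb,kg} & $12n$ & $16n$ & $8n$\\
 & & Theorem~\ref{thm:x} & $12n$ & $4n$ & $o(n)$\\
\hline
MCU2 & One clean & \cite{zb} & $12n$ & $16n$ & $8n$\\
 & & \cite{kg} & $6n$ & $8n$ & $4n$\\
 & & Theorem~\ref{thm:u2} & $6n$ & $2n$ & $o(n)$\\
\hline
MCU2 & None & Theorem~\ref{thm:u2free} & $12n$ & $4n$ & $o(n)$\\
\hline
\end{tabular}
\caption{Leading costs in ATA connectivity for $L=o(n)$, and for $L=o(\sqrt n)$ in the last row. The earlier MCX circuits are exact. The entries for \cite{kg} use the relative-phase Toffoli gate of \cite{maslov}; for MCU2, the central Toffoli gate is replaced by a doubly controlled $U$.}
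\label{tab:ata}
\end{table}

\section{Linear-nearest-neighbor (LNN) connectivity}

SWAP gates contain no T gates, so the T counts above already hold on a line. Direct routing, however, may need a quadratic number of CNOT gates. We avoid this by giving each group of consecutive controls its own fingerprint. Within a group we can afford dense parity checks, which also use the full rank bound of Lemma~\ref{lem:block}.

\begin{lemma}\label{lem:dense}
A set of $M\ge43D$ qubits can be split into a set $B$ and a remainder of $O(\sqrt{MD})$ qubits, such that $B$ has a fingerprint with overlap at most $\eps/16$. Its register and one further qubit lie in the remainder. It consists of a layer of H gates on the register, a CNOT circuit, a T gate on each qubit of $B$, a second CNOT circuit and a second layer of H gates on the register.
\end{lemma}
\begin{proof}
We use $D$ blocks and $m=2rD+2D$ parity checks, so the register has $6rD+2D$ qubits.

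Call $x\ne0$ bad if all of its blocks are even and the ranks of their matrices $y$ sum to less than $D$. There are fewer than $2^{2D}$ choices for the list of ranks. A matrix of rank $\rho$ is a sum of $\rho$ outer products, so each list allows at most $2^{2rD}$ inputs. Hence there are fewer than $2^m$ bad inputs. Each passes $m$ uniformly random parity checks with probability $2^{-m}$, so some choice of checks detects all of them. With this choice, Lemma~\ref{lem:block} bounds the overlap of every $x\ne0$ by $2^{-D/2}$.

Let $r$ be the largest multiple of $4$ with $Dr^2+6rD+2D+1\le M$. Then $4\le r\le\sqrt{M/D}$. By maximality, the remainder has $M-Dr^2=O(rD)=O(\sqrt{MD})$ qubits.

To obtain the stated form, we replace steps 2--4 of each block circuit. Since $x\mapsto y$ is invertible, a CNOT circuit can overwrite each $x_{ij}$ with $a_i\oplus b_j\oplus y_{ij}$. We apply T to these qubits and restore $x$. We then write the row parities into $u$, the bits $y_{rj}$ into $w$, and the checks into their qubits. The resulting state $\ket x\ket{f_x}$ is the same as before.
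\end{proof}

\begin{theorem}\label{thm:lnn}
Let $M$ be an integer with $c_0L\le M\le n/2$. On a line of $k$ qubits, with any placement, an MCSU2 gate without ancilla or an MCX gate with one dirty ancilla can be implemented with error $\eps$, using\\
CNOT cost $O(kM)$,\\
T cost $4n+O(n\sqrt{L/M})$,\\
H cost $O(n\sqrt{L/M})$.\\
For MCU2 with one clean ancilla, $4n$ is replaced by $2n$. For MCU2 without ancilla, $O(L^2)$ is added to the T and H costs.
\end{theorem}
\begin{proof}
Divide the controls, in their order along the line, into groups of size between $M$ and $2M$. Apply Lemma~\ref{lem:dense} to each group. Let $A$ be the union of the remainders and $B$ the set of all other controls. Then $|A|=O(n\sqrt{L/M})$, and this quantity is at least $L$. The product of the group fingerprints is a fingerprint of $B$ with overlap at most $\eps/16$, since a nonzero input is nonzero in some group. We use it in place of Lemma~\ref{lem:finger} in Theorems~\ref{thm:su2}--\ref{thm:u2free}. This gives the stated error and the T and H costs.

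The groups occupy disjoint intervals of lengths $k_i\ge M$. Group $i$ can be gathered onto adjacent sites, and later returned, with $O(Mk_i)$ SWAP gates. Any CNOT circuit on $M'$ adjacent qubits is equivalent to $O(M'^2)$ nearest-neighbor CNOT gates \cite{kms}. The fingerprint therefore has CNOT cost $\sum_iO(Mk_i+M^2)=O(kM)$. The rest of the circuit has $O(L)$ MCX and CNOT gates in addition to single-qubit gates. Each of them takes $O(k)$ nearest-neighbor CNOT gates by Lemma~\ref{lem:mcx}, for a total of $O(kL)$.
\end{proof}

For fixed $\eta>0$, the choice $M=\Theta(L/\eta^2)$ gives the costs in Table~\ref{tab:lnn}. At fixed error the CNOT count is linear in $k$, although its constant is larger than in \cite{zb,zb2}. At the other extreme, $M=\lfloor n/2\rfloor$ gives T counts of $4n+O(\sqrt{nL})$ and $2n+O(\sqrt{nL})$. These have a smaller lower-order term than the ATA circuits above, at the price of more CNOT gates.

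\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|c|c|}
\hline
Type & Ancilla & Source & CNOT & T\\
\hline
MCSU2 & None & \cite{zb} & $10k+12n$ & $16n$\\
 & & Theorem~\ref{thm:lnn} & $O(kL/\eta^2)$ & $(4+\eta)n$\\
\hline
MCX & One dirty & \cite{zb} & $8k+14n$ & $16n$\\
 & & Theorem~\ref{thm:lnn} & $O(kL/\eta^2)$ & $(4+\eta)n$\\
\hline
MCU2 & One clean & \cite{zb} & $12k+12n$ & $16n$\\
 & & Theorem~\ref{thm:lnn} & $O(kL/\eta^2)$ & $(2+\eta)n$\\
\hline
\end{tabular}
\caption{Leading costs in LNN connectivity for any placement, with $L=o(n)$. Ref.~\cite{zb2} lowers the earlier CNOT counts of MCSU2 and MCX to $4k+8n$.}
\label{tab:lnn}
\end{table}

\section{Lower bound}

The earlier bounds \cite{beverland,gkz} rest on the fact that a circuit with few T gates maps many Pauli operators to Pauli operators. We apply this fact to the two halves of a circuit separately, which doubles the bound.

\begin{theorem}\label{thm:lower}
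Let $n\ge3$, $U\in U(2)$ and $\eps<\|U-I\|/4$. Any unitary Clifford+T circuit that implements $\MC{U}{C}{t}$ with $n$ controls and error $\eps$ has at least $2n-2$ T gates. This holds for any number of clean and dirty ancillae, even if the clean ones may end in an arbitrary fixed state.
\end{theorem}
\begin{proof}
Let $G=\MC{U}{C}{t}$ and suppose that $\|\mathcal W\iota-\iota'G\|\le\eps$. Here $\iota'$ appends the final state of the clean ancillae, including the global phase. If $\mathcal W$ has at most $2n-3$ T gates, we can write $\mathcal W=\mathcal W_2\mathcal W_1$, with at most $n-1$ of them in $\mathcal W_1$ and at most $n-2$ in $\mathcal W_2$. Moving the Clifford gates toward the cut gives, up to phases,
\[
\mathcal W_1=K_1\prod_je^{-i\pi P_j/8},\qquad \mathcal W_2=\Big(\prod_je^{-i\pi P'_j/8}\Big)K_2 .
\]
Here $K_1,K_2$ are Clifford, and there is one Pauli operator $P_j$ or $P'_j$ for each T gate.

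Modulo phases, the Pauli operators $X^{v}Z^{z}$ on the controls form the space $\mathbb F_2^{2n}$. Commuting with a given Pauli operator is one linear condition. The operators that commute with every $P_j$ thus form a subspace of dimension at least $n+1$, so one of them, $\sigma_u$, has an $X$ part $u\ne0$. Those that commute with every $P'_j$ form a subspace of dimension at least $n+2$. Their $X$ parts span at least two dimensions, so one of them, $\sigma_v$, has an $X$ part $v\notin\{0,u\}$.

Both $\mathcal W_1\sigma_u\mathcal W_1^\dagger$ and $\mathcal W_2^\dagger\sigma_v\mathcal W_2$ are Pauli operators. It follows that $\sigma_u$ and $\mathcal W^\dagger\sigma_v\mathcal W$ commute or anticommute exactly. Set $\tilde\sigma=G^\dagger\sigma_vG$. Using the approximation twice,
\[
\|\mathcal W^\dagger\sigma_v\mathcal W\iota-\iota\tilde\sigma\|\le\|\sigma_v(\mathcal W\iota-\iota'G)\|+\|(\iota'G-\mathcal W\iota)\tilde\sigma\|\le2\eps .
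\]
Since $\sigma_u\iota=\iota\sigma_u$, we obtain $\|\sigma_u\tilde\sigma\mp\tilde\sigma\sigma_u\|\le4\eps$ for one of the two signs.

Write $G=\sum_x\ket x\bra x\otimes G_x$, with $G_0=U$ and $G_x=I$ otherwise. We evaluate the last inequality on the control state $\ket x$ and use $\sigma_u\sigma_v=\pm\sigma_v\sigma_u$. This gives a sign $\kappa$, independent of $x$, such that
\[
\big\|G_{x\oplus v}^\dagger G_x-\kappa\,G_{x\oplus u\oplus v}^\dagger G_{x\oplus u}\big\|\le4\eps\qquad\text{for all }x .
\]
As $n\ge3$, there is an $x\notin\{0,u,v,u\oplus v\}$. For it, the inequality reads $|1-\kappa|\le4\eps<2$, so $\kappa=1$. For $x=0$ it then reads $\|U-I\|\le4\eps$, a contradiction.
\end{proof}

For a fixed $U\ne I$ and any error $\eps<\|U-I\|/4$ with $L=o(n)$, Theorems~\ref{thm:u2} and \ref{thm:lower} show that the minimal T count is $(2+o(1))n$ as soon as one clean ancilla is available. Further ancillae cannot change the leading term.

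\section{Conclusion}

We have shown that the error already allowed when compiling a multi-controlled gate can be used to save T gates on its controls. For fixed unitary circuits, the leading T count falls from $16n$ to $4n$ for MCSU2 without ancilla and for MCX with one dirty ancilla. With one clean ancilla it falls from $8n$ to $2n$ for every target operator, and this is optimal. In ATA connectivity, these savings leave the leading CNOT counts of \cite{zb,kg} unchanged and remove all but $o(n)$ of the H gates.

Without a clean ancilla, the optimal coefficient lies between $2$ and $4$, and we do not know its value. It also remains to find an explicit partition for Lemma~\ref{lem:checks}, and to reduce the lower-order terms enough for the method to pay off at moderate $n$.

\appendix

\section{ATA parity checks}\label{apx:checks}

We prove Lemma~\ref{lem:checks} by a first-moment argument of the kind used for low-density parity-check codes \cite{gallager}. Assign each position to one of the $m$ classes, uniformly and independently.

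Fix a set of $j$ blocks, with $1\le j<D$, and order its $jg$ positions. Call a position a repeat if its class contains an earlier one of these positions. Suppose that a string supported on these blocks has weight at least $4j$ and even weight on every class. A class that contains $c\ge2$ of its ones contains at least $c-1\ge c/2$ repeats. Hence there are at least $2j$ repeats.

Given the classes of the earlier positions, a position is a repeat with probability at most $jg/m$. The probability that the partition fails is therefore at most
\[
\sum_{j=1}^{D-1}\binom pj\binom{jg}{2j}\Big(\frac{jg}{m}\Big)^{2j}
\le\sum_{j=1}^{D-1}\Big[\frac{ep}{j}\Big(\frac{eg}{2}\Big)^2\Big(\frac{jg}{m}\Big)^2\Big]^j
=\sum_{j=1}^{D-1}\Big[\frac{e^3pg^4j}{4m^2}\Big]^j .
\]
Since $m^2\ge16g^4pD$, each bracket is at most $e^3/64<1/3$. The sum is less than $1/2$, which proves the lemma.

\section{ATA MCU2 without ancilla}\label{apx:u2}

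We prove Theorem~\ref{thm:u2free}. Lemma~\ref{lem:comm} produces a commutator, which has determinant one. We therefore balance the required phase by a small opposite phase on many other basis states. The commutator of a phase gradient with an increment does this. It was used by Gidney \cite{gidney}, and a truncation to $O(L)$ qubits appears in \cite{silva}.

Write $U=Q^\dagger\,\mathrm{diag}(e^{i\phi_0},e^{i\phi_1})\,Q$ with $|\phi_0|,|\phi_1|\le\pi$, and conjugate the target by $Q$. Set aside $\ell=\lceil L\rceil+5$ controls and read them as an integer $\nu\in\{0,\dots,2^\ell-1\}$. Let $\tau$ consist of these controls and the target, and let $C'$ hold the other controls. For a target value $t\in\{0,1\}$, define $\theta_t=-\phi_t/(2^\ell-1)$ and
\[
V\ket{\nu,t}=\ket{(\nu-1)\bmod2^\ell,\,t},\qquad
R\ket{\nu,t}=e^{i\theta_t(\nu-(2^\ell-1)/2)}\ket{\nu,t}.
\]
The commutator $V^\dagger R^\dagger VR$ multiplies $\ket{\nu,t}$ by $e^{i\phi_t}$ if $\nu=0$, and by $e^{i\theta_t}$ otherwise. Thus $\MC{V^\dagger R^\dagger VR}{C'}{\tau}$ is within $\pi/(2^\ell-1)\le\eps/4$ of the required diagonal gate. We implement it with error $\eps/2$ by Lemmas~\ref{lem:comm}, \ref{lem:J} and \ref{lem:finger}, applied to $C'$. It remains to decompose $V^{(e)}$ and $P=\MC{R}{A}{\tau}$.

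The gate $V^{(e)}$ flips each bit of $\nu$, starting from the highest, if $e=1$ and all lower bits are zero. It consists of $\ell$ MCX gates with at most $\ell$ controls each, so it takes $O(L^2)$ gates.

For $P$, let $Z_j$ act on bit $j$ of $\nu$. We have
\[
\nu-\frac{2^\ell-1}{2}=-\sum_{j=0}^{\ell-1}2^{j-1}Z_j,\qquad
\theta_t=\frac{\theta_0+\theta_1}{2}+\frac{\theta_0-\theta_1}{2}\,Z_t .
\]
Hence $R$ is a product of $2\ell$ commuting rotations about the operators $Z_j$ and $Z_jZ_t$. Conjugation by $X^{\otimes\ell}$ on $\nu$ inverts each of them. If $R^{1/2}$ denotes the same product with halved angles, then
\[
P=R^{1/2}\,\MC{X^{\otimes\ell}}{A}{\nu}\,R^{-1/2}\,\MC{X^{\otimes\ell}}{A}{\nu}.
\]
Each gate $\MC{X^{\otimes\ell}}{A}{\nu}$ is one MCX gate conjugated by $\ell-1$ CNOT gates \cite{zb}. Each rotation about $Z_jZ_t$ is a single-qubit rotation conjugated by a CNOT gate. All MCX gates borrow their dirty ancilla from $B$.

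The full circuit has $8\ell+2$ single-qubit gates left to compile. Lemma~\ref{lem:rot} does so with total error $\eps/4$ and $O(\ell\log(\ell/\eps))=O(L^2)$ gates. The three errors sum to at most $\eps$, which proves the theorem.

\end{document}
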